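\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\om}{\omega}
\newcommand{\homg}{{\widehat{\omega}}}
\newcommand{\vph}{\varphi}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TC}{\mathbb{T}^{\mathbb{C}}}
\newcommand{\Pol}{\mathrm{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
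\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\pl}{\partial}

\title[The Laplacian estimate for weighted cscK metrics]{A short proof of the integral Laplacian estimate for weighted cscK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 32Q26, 53C25}
\keywords{Weighted extremal K\"ahler metrics, a priori estimates, Chern--Lu inequality}

\begin{document}

\begin{abstract}
Jubert and Pan proved the integral Laplacian estimate for weighted cscK metrics with an arbitrary positive weight. We obtain this estimate and its twisted version from one application of the divergence theorem. The Hessian of the weight never appears.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Calabi's problem asks for an extremal metric in a given K\"ahler class \cite{Cal82}. Lahdili \cite{Lah19} placed it in a family of equations that also contains K\"ahler--Ricci solitons and extremal Sasaki structures. The data are a compact K\"ahler manifold $X$, a K\"ahler class $\alpha$, a compact torus $\T\subset\Aut_{\mathrm{red}}(X)$, and two smooth functions $v>0$ and $w$ on the moment polytope $\Pol$. A $\T$-invariant K\"ahler metric $\homg\in\alpha$ with moment map $m_\homg$ is \emph{$(v,w)$-cscK} if
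\[
    \Scal_v(\homg)=w(m_\homg),
\]
where $\Scal_v$ is the weighted scalar curvature. Weighted extremal metrics are a special case.

\smallskip
The a priori estimates of Chen--Cheng \cite{CC21a,CC21b} were extended to this equation by Di~Nezza--Jubert--Lahdili \cite{DJL24,DJL25} and Han--Liu \cite{HL24}. One step, the $L^p$ bound for the Laplacian of the potential, required $v$ to be log-concave. This excluded the weights of Sasaki geometry \cite{AC21}. Jubert--Pan \cite{JP26} recently proved the bound for every $v>0$. The purpose of this article is to give a much shorter proof of their theorem.

\subsection*{Main results}
Fix a $\T$-invariant K\"ahler metric $\om\in\alpha$ and a moment map $m_\om$.

\begin{bigthm}\label{t:A}
Let $\homg=\om+\ddc\vph$ be a $(v,w)$-cscK metric, and define $F$ by $v(m_\homg)\homg^n=e^F\om^n$. For every $p\ge1$,
\[
    \|\tr_\homg\om\|_{L^p(\om^n)}+\|\tr_\om\homg\|_{L^p(\om^n)}\le C_p .
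\]
The constant depends only on $p$, on $(X,\T,\om,m_\om)$, and on upper bounds for $\|\vph\|_{L^\infty}$, $\|F\|_{L^\infty}$, $\|\log v\|_{C^1(\Pol)}$ and $-\min_\Pol w$.
\end{bigthm}

This contains \cite[Theorem~2.1]{JP26}, where the constant also depends on the second derivatives of $\log v$. The same argument gives the twisted estimate \cite[Theorem~2.3]{JP26} needed along the continuity path; see Theorem~\ref{t:twisted}.

\smallskip
Put $\rho=\log v(m_\homg)$. The Ricci form of $\homg$ contains the term $\ddc\rho$, and earlier proofs expand it by the chain rule. This produces the Hessian of $\log v$, which \cite{DJL24,HL24} discard by its sign. In \cite{JP26} the expansion is controlled by moment map identities and the Chern--Lu inequality. That proof then takes three integrations by parts and is run again for the twisted equation. A remark in \cite{JP26} suggests a second route, in which the Hessian term of the Aubin--Yau inequality is compensated by adding $|m_\homg|^2$ to the auxiliary function.

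\smallskip
We do not expand $\ddc\rho$. Since $\om$ is closed, the contribution of $\ddc\rho$ to the Chern--Lu inequality is a divergence plus a first order term, and the drift of the weighted Laplacian cancels the latter. What remains involves only the $\om$-length of the $\homg$-gradient of $\rho$. This length is bounded, because the gradient is a bounded combination of fixed vector fields. All the other unknowns enter through a single bounded function $\Theta$. Adding $e^{\lambda\Theta}$ to $\log(1+\tr_\homg\om)$ then absorbs every error term by Cauchy--Schwarz.

\smallskip
Several ingredients come from earlier work. Integrating powers of a trace against a function of $F+b\vph$ is the method of Chen--Cheng. The use of the Chern--Lu inequality in that method is found in Pan--T\^o--Trusiani \cite{PTT23}. Its use for weighted metrics is due to \cite{JP26}, where the cancellation with the drift appears in expanded form. For an unweighted equation, Fong--Liu \cite[Lemma~3.1]{FL26} use the divergence identity of Lemma~\ref{l:local}(ii) and also shift the trace by a constant. Absorbing quadratic gradient terms with the exponential of a bounded function is a classical device for quasilinear elliptic equations. Our contribution is to keep the weight inside the divergence and to reduce both estimates to Proposition~\ref{p:key}.

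\subsubsection*{Existence and coercivity}
As in \cite{JP26}, these estimates can be inserted in the continuity method of \cite{DJL25}, with the following outcome.

\begin{bigthm}[\cite{JP26}]\label{t:B}
Let $v>0$ and $w>0$ be smooth weights on $\Pol$. If the relative weighted Mabuchi functional is $\TC$-coercive, then $\alpha$ contains a $(v,w)$-extremal metric. The converse holds when $\T$ is a maximal torus.
\end{bigthm}

This is the analytic input for the Yau--Tian--Donaldson statements of \cite{JP26}, including the one for Sasaki manifolds. Our proofs of Theorems~\ref{t:A} and~\ref{t:twisted} are self-contained. For Theorem~\ref{t:B} we quote the continuity method and the converse implication, as \cite{JP26} does, and claim no simplification of those two parts.

\subsection*{Organization of the article}
\begin{itemize}
    \item Section~\ref{s:pre} fixes notation and recalls the local formulas we need.
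    \item Section~\ref{s:est} proves the estimates and deduces Theorem~\ref{t:B}.
\end{itemize}

\section{Preliminaries}\label{s:pre}

Let $n=\dim_{\mathbb C}X$. We follow the conventions of \cite{JP26}: $\dc=\ii(\bar\pl-\pl)$, $\Ric(\om)=-\ddc\log\om^n$, and $\tr_\om\theta=n\,\theta\wedge\om^{n-1}/\om^n$.

The symbols $\nabla$, $\dv$, $\Delta=\dv\nabla=\tr_\homg\ddc$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ always refer to $\homg$. On $(1,1)$-forms the inner product is normalized by $\langle\theta,\homg\rangle=\tr_\homg\theta$. We write $g$ for the Riemannian metric of $\om$, and $|V|_\om$ for the $g$-length of a vector $V$.

For a smooth function $\rho$ and a vector field $V$, set
\[
    \dv_\rho V=\dv V+\langle\nabla\rho,V\rangle,\qquad \Delta_\rho=\dv_\rho\nabla .
\]
The divergence theorem says that $\int_X(\dv_\rho V)\,e^\rho\homg^n=0$.

\subsection{Weighted cscK metrics}
Let $\homg=\om+\ddc\vph$ be K\"ahler, with $\vph$ invariant under $\T$, and let $(\xi_i)$ be a basis of the Lie algebra of $\T$. The moment map of $\homg$ is normalized by $m_\homg=m_\om+\dc\vph$. Its image $\Pol$ does not depend on $\vph$ \cite[Lemma~1]{Lah19}. Its components satisfy
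\begin{equation}\label{e:moment}
    \nabla m_\homg^{\xi_i}=-J\xi_i,\qquad
    -\dd\vph(J\xi_i)=m_\homg^{\xi_i}-m_\om^{\xi_i}.
\end{equation}
For an invariant closed $(1,1)$-form $\theta$ with a moment map $m_\theta$, the weighted trace is
\[
    \tr_{\homg,v}\theta=\tr_\homg\theta+\sum_i(D_i\log v)(m_\homg)\,m_\theta^{\xi_i}.
\]
The weighted Laplacian $\Delta_{\homg,v}$ is $\Delta_\rho$ for $\rho=\log v(m_\homg)$. With $F$ as in Theorem~\ref{t:A}, the weighted scalar curvature is given by (see \cite[Section~3]{DJL24})
\begin{equation}\label{e:scal}
    \Scal_v(\homg)=v(m_\homg)\bigl(\tr_{\homg,v}\Ric(\om)-\Delta_{\homg,v}F\bigr).
\end{equation}

\subsection{The variational setting}
The weighted Mabuchi functional $\M_{v,w}$ has first variation
\[
    \dot\vph\longmapsto\int_X\dot\vph\,\bigl(w(m_\homg)-\Scal_v(\homg)\bigr)\homg^n .
\]
It is a function of $\homg$ alone when this integral vanishes for $\dot\vph=1$. It is then called \emph{$\TC$-coercive} if, for some $\delta,C>0$ and all invariant $\homg\in\alpha$,
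\[
    \M_{v,w}(\homg)\ge\delta\inf_{\gamma\in\TC}\mathbf J(\gamma^*\homg)-C,
\]
where $\mathbf J$ is Aubin's functional.

If $w>0$, there is a unique affine function $\ell^{\ext}$ such that $\Scal_v(\om)-(w\ell^{\ext})(m_\om)$ is $L^2(\om^n)$-orthogonal to all affine functions of $m_\om$. A \emph{$(v,w)$-extremal} metric is a $(v,w\ell^{\ext})$-cscK metric, and the \emph{relative} functional is $\M_{v,w\ell^{\ext}}$.

\subsection{Local formulas}
Let $\om$ and $\homg$ be any two K\"ahler metrics. Define a function $u$ and an endomorphism $S$ of the tangent bundle by
\[
    u=1+\tr_\homg\om,\qquad \langle SV,W\rangle=g(V,W).
\]
In a holomorphic chart write $\om=\frac\ii2\sum g_{j\bar k}\,\dd z^j\wedge\dd\bar z^k$. Fix an upper bound $B\ge0$ for the bisectional curvature of $\om$, normalized so that $4R_{j\bar jl\bar l}\le Bg_{j\bar j}g_{l\bar l}$ in every chart.

The next lemma is standard, and part (iii) is the Chern--Lu inequality \cite{Che68,Lu68}. We include the proof for completeness.

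\begin{lem}\label{l:local}
For every vector $V$ and smooth real function $\psi$:
\begin{enumerate}
    \item[(i)] $|V|_\om^2\le u|V|^2$, \ $|SV|^2\le u|V|_\om^2$, \ and $\langle\om,\om\rangle\le u^2$;
    \item[(ii)] $\dv(S\nabla\psi)=\langle\ddc\psi,\om\rangle+\langle\nabla\psi,\nabla u\rangle$;
    \item[(iii)] $u\,\Delta\log u\ge\langle\Ric(\homg),\om\rangle-Bu^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\homg$-normal coordinates at a point where $g_{j\bar k}=a_j\delta_{jk}$. The eigenvalues of $S$ are the $a_j>0$, and $\sum a_j<u$. This gives (i). At the same point,
\[
    \dv(S\nabla\psi)=4\re\sum_{j,k}\pl_k\bigl(g_{j\bar k}\psi_{\bar j}\bigr).
\]
Since $\dd\om=0$, we have $\sum_k\pl_kg_{j\bar k}=\sum_k\pl_jg_{k\bar k}=\pl_ju$, and (ii) follows. Finally,
\[
    \Delta u=\langle\Ric(\homg),\om\rangle+4\sum_{j,l}\pl_l\pl_{\bar l}g_{j\bar j},\qquad
    \pl_l\pl_{\bar l}g_{j\bar j}\ge-R_{j\bar jl\bar l}+\frac{|\pl_lg_{j\bar j}|^2}{a_j}.
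\]
By Cauchy--Schwarz, $|\pl_lu|^2\le u\sum_j|\pl_lg_{j\bar j}|^2/a_j$. Hence $\Delta u\ge\langle\Ric(\homg),\om\rangle-Bu^2+|\nabla u|^2/u$, which is (iii).
\end{proof}

\section{Integral Laplacian estimates}\label{s:est}

All our estimates come from the following statement, which involves no torus action.

\begin{prop}\label{p:key}
Let $\om,\homg$ be K\"ahler metrics on a compact manifold $X$. Suppose that smooth functions $\rho,\Theta$ and a constant $K\ge\max(1,B)$ satisfy
\begin{enumerate}
    \item[(a)] $|\nabla\rho|_\om\le K$;
    \item[(b)] $\Ric(\homg)\ge\ddc(\rho+\Theta)-K\om$;
    \item[(c)] $0\le\Theta\le K$ and $\Delta_\rho\Theta\ge u-K$.
\end{enumerate}
Then, for every $p\ge0$,
\[
    \int_Xu^p\,e^\rho\homg^n\le C(p,K)\int_Xe^\rho\homg^n .
\]
\end{prop}

\subsection{Proof of Proposition~\ref{p:key}}
Since $u\ge1$, we may assume $p\ge2$. Put
\[
    \psi=\rho+\Theta,\qquad Y=\frac{S\nabla\psi}{u},\qquad N=K+|\nabla\Theta| .
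\]
By (a) and Lemma~\ref{l:local}(i), $|\nabla\psi|_\om\le\sqrt u\,N$. Therefore
\begin{equation}\label{e:Y}
    |Y|\le\frac{|\nabla\psi|_\om}{\sqrt u}\le N,\qquad
    \langle Y,\nabla\rho\rangle=\frac{g(\nabla\psi,\nabla\rho)}{u}\le N^2 .
\end{equation}

\subsubsection{The Chern--Lu inequality in divergence form}
Pairing with $\om$ preserves inequalities between $(1,1)$-forms. So Lemma~\ref{l:local} and (b) give
\[
    \Delta\log u\ge\frac{\langle\ddc\psi,\om\rangle}{u}-2Ku,\qquad
    \dv Y=\frac{\langle\ddc\psi,\om\rangle}{u}+\langle\nabla\psi-Y,\nabla\log u\rangle .
\]
Subtract the second relation from the first, and add $\langle\nabla\rho,\nabla\log u-Y\rangle$ to both sides. The two terms $\langle\nabla\rho,\nabla\log u\rangle$ on the right cancel. Using \eqref{e:Y}, we get
\begin{equation}\label{e:CL}
\begin{split}
    \dv_\rho(\nabla\log u-Y)
    &\ge\langle Y-\nabla\Theta,\nabla\log u\rangle-\langle Y,\nabla\rho\rangle-2Ku\\
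    &\ge-2N|\nabla\log u|-N^2-2Ku .
\end{split}
\end{equation}

\subsubsection{The auxiliary function}
Set
\[
    \lambda=p+4K,\qquad G=e^{\lambda\Theta}\ge1,\qquad H=\log u+G,\qquad Z=e^{pH}(\nabla H-Y).
\]
Then $|\nabla\log u|\le|\nabla H|+\lambda GN$, and (c) gives $\Delta_\rho G\ge\lambda G\,(u-K+\lambda|\nabla\Theta|^2)$. Together with \eqref{e:Y} and \eqref{e:CL}, this yields
\begin{align*}
    e^{-pH}\dv_\rho Z
    &=p\langle\nabla H,\nabla H-Y\rangle+\dv_\rho(\nabla\log u-Y)+\Delta_\rho G\\
    &\ge\Bigl[p|\nabla H|^2-(p+2)N|\nabla H|-N^2-2Ku\Bigr]\\
    &\qquad+\lambda G\bigl(u-K+\lambda|\nabla\Theta|^2-2N^2\bigr).
\end{align*}
Since $p+2\le2p$, the square bracket is at least $-(p+1)N^2-2Ku$. By the choice of $\lambda$, this is at least $-\lambda G(N^2+u/2)$. Moreover $3N^2\le6K^2+6|\nabla\Theta|^2$ and $\lambda\ge6$. Hence
\begin{equation}\label{e:Z}
    e^{-pH}\dv_\rho Z\ge\lambda G\Bigl(\frac u2-K+\lambda|\nabla\Theta|^2-3N^2\Bigr)\ge\frac{\lambda G}{2}\,(u-14K^2).
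\end{equation}

\subsubsection{Conclusion}
Multiply \eqref{e:Z} by $e^{pH}=u^pe^{pG}$ and apply the divergence theorem:
\[
    \int_Xu^p(u-14K^2)\,Ge^{pG}\,e^\rho\homg^n\le0 .
\]
We have $u^p(u-14K^2)\ge u^p-(15K^2)^{p+1}$, as one sees by separating the cases $u\ge15K^2$ and $u<15K^2$. By (c), the factor $Ge^{pG}$ lies between $1$ and a constant depending only on $p$ and $K$. The proposition follows. \qed

\subsection{The weighted cscK equation and its twists}
Let $\beta$ be an invariant closed $(1,1)$-form with a moment map $m_\beta$. Let $f$ and $\kappa$ be smooth invariant functions, with $\beta+\ddc f\ge0$. Consider the system
\begin{equation}\label{e:system}
\begin{cases}
    v(m_\homg)\,\homg^n=e^F\om^n,\\
    \Delta_{\homg,v}(F+f)=-\kappa+\tr_{\homg,v}(\Ric(\om)-\beta),
\end{cases}
\qquad\homg=\om+\ddc\vph>0 .
\end{equation}
The twisted equations of \cite{DJL25,JP26} are the case where $\kappa$ is a given function of $m_\homg$. Call a constant \emph{uniform} if it depends only on $(X,\T,\om,m_\om)$ and on upper bounds for
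\[
    \|\vph\|_{L^\infty},\quad\|F+f\|_{L^\infty},\quad\|\log v\|_{C^1(\Pol)},\quad-\min_X\kappa,\quad\max_X\bigl(|\beta|_\om+|m_\beta|\bigr).
\]

\begin{thm}\label{t:twisted}
Let $(\vph,F)$ be a smooth invariant solution of \eqref{e:system}. For each $k\ge1$ there is a uniform constant $C_k$ such that
\[
    \int_X(\tr_\homg\om)^k\,e^F\om^n\le C_k,\qquad
    \int_Xe^{(k-1)f}(\tr_\om\homg)^k\,\om^n\le C_k .
\]
If also $\int_Xe^{-p_0f}\om^n\le M$ and $1<q<p_0$, then $\|\tr_\om\homg\|_{L^q(\om^n)}$ is bounded in terms of $q$, $p_0$, $M$ and uniform constants.
\end{thm}

\begin{proof}
Let $\theta=\Ric(\om)-\beta$, and choose a uniform $b\ge1$ with $-(b-1)\om\le\theta\le(b-1)\om$. Define
\[
    \rho=\log v(m_\homg),\qquad\Theta=c-(F+f+b\vph),
\]
where the constant $c$ makes $\min\Theta=0$. We check the hypotheses of Proposition~\ref{p:key}.

\smallskip
(a) By \eqref{e:moment}, $\nabla\rho=-\sum_i(D_i\log v)(m_\homg)\,J\xi_i$. Its $\om$-length is uniformly bounded.

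\smallskip
(b) The first equation of \eqref{e:system} gives $\Ric(\homg)=\Ric(\om)+\ddc(\rho-F)$. Thus
\[
    \Ric(\homg)-\ddc(\rho+\Theta)=\theta+(\beta+\ddc f)+b\,\homg-b\,\om\ge-2b\,\om .
\]

(c) The function $\Theta$ is uniformly bounded. The second equation of \eqref{e:system} and \eqref{e:moment} give
\[
    \Delta_\rho\Theta=\tr_\homg(b\om-\theta)+\kappa-bn
    -\sum_i(D_i\log v)(m_\homg)\bigl(m_\theta^{\xi_i}+b\,m_\homg^{\xi_i}-b\,m_\om^{\xi_i}\bigr).
\]
Here $b\om-\theta\ge\om$, and both $m_\homg$ and $m_\om$ take values in $\Pol$. So $\Delta_\rho\Theta\ge u-K$ for a uniform $K$.

\smallskip
The measure $e^\rho\homg^n=e^F\om^n$ has mass at most $\max v\cdot\int_X\om^n$. Proposition~\ref{p:key} therefore bounds $\int_Xu^pe^F\om^n$ uniformly for each $p$, which proves the first estimate. In the notation of the proof of Lemma~\ref{l:local},
\[
    \tr_\om\homg=\sum_j\frac1{a_j}\le\frac{u^{n-1}}{a_1\cdots a_n}=e^{F-\rho}u^{n-1}.
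\]
The second estimate follows, because
\[
    e^{(k-1)f}(\tr_\om\homg)^k\le e^{(k-1)(F+f)-k\rho}\,u^{k(n-1)}e^F .
\]
The last assertion is H\"older's inequality, as in \cite[Corollary~2.7]{DJL25}. For $k=q(p_0-1)/(p_0-q)>q$ we have $q(k-1)/(k-q)=p_0$, so
\[
    \int_X(\tr_\om\homg)^q\om^n\le\Bigl(\int_Xe^{(k-1)f}(\tr_\om\homg)^k\om^n\Bigr)^{q/k}\Bigl(\int_Xe^{-p_0f}\om^n\Bigr)^{1-q/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By \eqref{e:scal}, the pair $(\vph,F)$ solves \eqref{e:system} with $\beta=0$, $m_\beta=0$, $f=0$ and $\kappa=(w/v)(m_\homg)$. Since $F$ is bounded, Theorem~\ref{t:twisted} with $k=p$ gives both bounds.
\end{proof}

\subsection{From coercivity to existence}
We use two results from the literature.
\begin{itemize}
    \item By \cite[Theorem~1.1]{DJL25}, if $v$ is log-concave and $\M_{v,w}$ is $\TC$-coercive, then $\alpha$ contains a $(v,w)$-cscK metric. Log-concavity is needed there only to prove the bounds on $\tr_\om\homg$ stated in Theorem~\ref{t:twisted}, namely \cite[Theorem~2.6 and Corollary~2.7]{DJL25} and their case $f=0$. See \cite[Remark~2.4]{JP26}, and the introduction of \cite{HL24} for the same observation about their continuity path.
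    \item By \cite[Theorem~1]{AJL23}, if $\T$ is maximal, $v,w>0$, and $\alpha$ contains a $(v,w)$-extremal metric, then $\M_{v,w\ell^{\ext}}$ is $\TC$-coercive. Maximality cannot be omitted here, as the trivial torus acting on $\mathbb P^1$ shows.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Use Theorem~\ref{t:twisted} in place of the integral Laplacian bounds in the proof of the first result. That result then holds for every smooth $v>0$ and every smooth $w$. Applying it to $(v,w\ell^{\ext})$ gives the existence statement. The converse is the second result.
\end{proof}

\end{document}
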